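\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent\textit{Proof}: }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\textsf{Open Gaudin chains and the Calogero--Moser cells\\[3mm]
of the Weyl group $B_n$}}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Gaudin limit of the `soliton preserving' open spin chain is used to
determine the Calogero--Moser left cells of the Weyl group $B_n$, for all
positive parameters. They are shown to be the classes defined by domino
insertion. The cellular characters are also obtained.

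The conjecture of Bonnaf\'e and Rouquier, that these cells are the
Kazhdan--Lusztig left cells, follows in type $B_n$ for equal parameters and
in several unequal cases. For the other parameters it is reduced to the
conjectural description of Kazhdan--Lusztig cells by dominoes.
\end{abstract}

\section*{Introduction}

The partition of a finite Coxeter group into left cells is a basic tool of
representation theory. It was defined through the Hecke algebra \cite{KL}, and
depends on one parameter for each class of reflections \cite{Lu}.

A second partition was later extracted by Bonnaf\'e and Rouquier from the
Calogero--Moser space of the group \cite{BR1,BR2}. It can be described by
commuting Gaudin Hamiltonians in an external field. In a strong field their
eigenvalues are labelled by the group elements, and two elements lie in the
same Calogero--Moser left cell when their eigenvalues merge as the field is
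switched off. The two partitions are conjectured to coincide.

This conjecture was proved for the symmetric groups by Brochier, Gordon and
White \cite{BGW}, who recovered the Robinson--Schensted algorithm from a closed
Gaudin chain. Cases of rank two are treated in \cite{BR2,BG}. In type $B_n$ the
Calogero--Moser families of characters are known \cite{GM}, and the cellular
characters have been compared with Fock space vectors and with Lusztig's
constructible characters \cite{La,JL}. To our knowledge the cells themselves
had not been determined. On the Kazhdan--Lusztig side, they are conjectured to
be given by domino insertion \cite{BGIL}, as is known for equal parameters
\cite{Ga}. Domino tableaux also occur in the related study of symmetric
Wronskians \cite{Pu}.

In type $B_n$ the relevant chain is open \cite{Sk}. Two steps of our proof
resemble ideas in the work of Arnaudon, Avan, Cramp\'e, Doikou, Frappat and Ragoucy
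\cite{AACDFR}. First, a soliton preserving reflection matrix is diagonalised by
a constant conjugation, which splits the states into two families coupled to
the boundary parameter with opposite signs. Here a similar splitting turns each elementary
step of the problem into a tridiagonal matrix. Second, the spectrum can be
constrained by symmetry, residues and asymptotics, without constructing Bethe
vectors. Here similar constraints take the form of Serre relations, and allow the
eigenvalues to be counted when the boundary parameter is resonant.

We shall prove that the Calogero--Moser left cells of $B_n$ are the domino
cells of \cite{BGIL}, for all $n$ and all positive parameters. This settles the
conjecture of Bonnaf\'e and Rouquier on left cells for the Weyl groups
$B_n=C_n$ with equal parameters, and wherever else the conjecture of
\cite{BGIL} is known. We do not prove the latter conjecture, and type $D_n$ is
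not treated.

The paper is arranged as follows.

Section 1 derives the Hamiltonians from the open chain. In section 2 the two
kinds of cells are defined and the results are stated.

Section 3 deals with a non-integer ratio of the parameters, for which the
eigenvalues are followed through a growth diagram. Integer ratios, including
the case of equal parameters, are the subject of section 4.

Two appendices contain the combinatorics of dominoes and of the Fock space.

\section{Reflection matrices and Gaudin Hamiltonians}

\subsection{The $R$ and $K$ matrices}

Each of the $n$ sites carries the space $\CC^{2n}$, with basis
$v_{\pm1},\dots,v_{\pm n}$. The inhomogeneities $z=(z_1,\dots,z_n)$ and the
field $p=(p_1,\dots,p_n)$ are extended by $z_{-i}=-z_i$ and $p_{-j}=-p_j$. Let
$Ev_j=v_{-j}$ and $\hat p\,v_j=p_jv_j$, and let ${\cal P}$ be the permutation
operator. We take
\begin{equation}
R(u)=1+\frac{\hbar a}{u}\,{\cal P},\qquad
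K^-(u)=E+\frac{\hbar b}{u},\qquad K^+=E\,e^{\hbar\hat p}.
\end{equation}
Since $E^2=(K^+)^2=1$, both reflection matrices belong to the soliton
preserving family classified in \cite{AACDFR}. They cannot be diagonalised
simultaneously when $p\neq0$. Carrying site $i$ once around the chain gives the
commuting operators
\begin{align}
&R_{i,i-1}(z_i-z_{i-1})\cdots R_{i1}(z_i-z_1)\;K^-_i(z_i)
\prod_{j\neq i}^{\longrightarrow}R_{ji}(z_i+z_j)\nonumber\\
&\qquad\times K^+_i\;R_{in}(z_i-z_n)\cdots R_{i,i+1}(z_i-z_{i+1})
=1+\hbar D_i+O(\hbar^2).
\end{align}

\subsection{The Hamiltonians}

Let $W=W_n$ be the group of signed permutations, with $W_k\subset W_n$ acting
on $\pm1,\dots,\pm k$. Its reflections are the sign changes $t_i$, the
transpositions $s_{ij}$, and $\bar s_{ij}=t_is_{ij}t_i$. The vectors
$e_w=v_{w(1)}\otimes\dots\otimes v_{w(n)}$, $w\in W$, span a subspace preserved
by the $D_i$. We identify it with $\CC W$ and take the $e_w$ orthonormal. Then
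\begin{equation}\label{D}
D_i\,e_w=p_{w(i)}\,e_w+e_w\,H_i(z),\qquad
H_i(z)=\frac{b\,t_i}{z_i}+a\sum_{j\neq i}
\Big(\frac{s_{ij}}{z_i-z_j}+\frac{\bar s_{ij}}{z_i+z_j}\Big).
\end{equation}
These operators have the following properties.

\medskip\noindent\textit{(i) Commutativity.} The $D_i$ commute, and they are
self-adjoint for real parameters.

\medskip\noindent\textit{(ii) Duality.} They commute with the operators
\begin{equation}\label{Dstar}
D^*_j\,e_w=z_{w^{-1}(j)}\,e_w+H_j(p)\,e_w .
\end{equation}
Indeed, only the two mixed terms contribute to $[D_i,D_j^*]e_w$. Write $c_\alpha$
for the parameter ($a$ or $b$) of a positive root $\alpha$, and $\epsilon_i$ for
the coordinate vectors. The two terms are then
$\pm\sum_\alpha c_\alpha(\alpha,\epsilon_j)(\alpha^\vee,w\epsilon_i)\,
e_{s_\alpha w}$, and they cancel.

\medskip\noindent\textit{(iii) Symmetry.} Set $\pi_i=z_iH_i(z)$. Changing the
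sign of $z_j$ conjugates all the $\pi_i$ by $t_j$. Permuting the $z_j$ permutes
the $\pi_i$, up to a common conjugation.

\medskip
We write $\cC=\{x\in\RR^n:\ 0<x_1<\dots<x_n\}$ for the fundamental chamber.

\begin{proposition}\label{simple}
For real $a,b$ and $z,p\in\cC$, the joint spectrum of the $D_i$ is simple.
\end{proposition}
\Proof Let $F_d$ consist of the vectors $\sum_w f(p_{w(1)},\dots,p_{w(n)})e_w$,
where $f$ is a polynomial of degree at most $d$. Right multiplication by $W$
preserves $F_d$. Hence $D_i$ maps $F_d$ to $F_{d+1}$, and modulo $F_d$ it
multiplies $f$ by the $i$-th variable. The points $(p_{w(i)})_i$ are distinct,
so $F_d=\CC W$ for large $d$. Thus $\sum_we_w$ is a cyclic vector, and
commuting self-adjoint operators with a cyclic vector have simple spectrum.
\finproof

\subsection{The Jucys--Murphy limit}

For $a,b>0$ we put $\nu=b/a$. A rescaling of the $D_i$ and of $p$ allows us to
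take $a=\frac12$ and $b=\frac\nu2$. When all the ratios $z_j/z_{j+1}$ tend to
$0$, the element $\pi_i$ tends to
\begin{equation}
J_i=\frac\nu2\,t_i+\frac12\sum_{j<i}(s_{ij}+\bar s_{ij}).
\end{equation}
We recall the spectrum of these Jucys--Murphy elements \cite{Ram}. The
irreducible modules $S^\lambda$ are labelled by bipartitions
$\lambda=(\lambda^+,\lambda^-)$. They have orthonormal bases labelled by
standard bitableaux, adapted to the chain of subgroups $W_k$. The box in row
$x$ and column $y$ of $\lambda^\pm$ is given the \emph{content}
$y-x\pm\frac\nu2$. If this box contains the entry $i$, then $t_i$ acts by
$\pm1$ and $J_i$ acts by the content.

The sequence of contents of the entries $1,\dots,n$ is the \emph{word} of the
bitableau. For $\nu\notin\ZZ$ the addable boxes of a bipartition have distinct
contents, and so do the removable ones. The word then determines the bitableau.

\section{The cells}

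\subsection{Calogero--Moser cells}

The set of parameters $(a,b,z,p)\in\RR^2\times\cC\times\cC$ is convex. By
proposition \ref{simple}, the joint eigenlines of the $D_i$ form continuous
families $\ell_w$ over it, labelled by $\ell_w=\CC e_w$ at $a=b=0$.
Equivalently, $\ell_w$ tends to $\CC e_w$ when $p$ is rescaled to infinity.

The eigenvalue on $\ell_w$ extends continuously to $p=0$. Indeed, its cluster
set at such a point is connected, by convexity, and lies in a finite spectrum.
We denote the extension by $\rho_w(\nu,z)\in\RR^n$. It is continuous in
$(\nu,z)$, and the $\rho_w$ exhaust the joint eigenvalues of the $H_i(z)$.

Call $z\in\cC$ \emph{generic} if the number of these eigenvalues is maximal for
the given $\nu$. Two elements $w,w'$ lie in the same \emph{Calogero--Moser left
cell} when
\begin{equation}
\rho_w(\nu,z)=\rho_{w'}(\nu,z)
\end{equation}
for a generic $z$. The result below does not depend on the choice of this $z$.
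The corresponding eigenspace is a left $W$-module, and its character is the
\emph{cellular character}.

This is the description of cells by Gaudin operators given in \cite{BR2}, with
the path along the real chambers used in \cite{BGW,BG}. The signs of $a$ and
$b$ do not affect the partition, since they can be changed by multiplying $e_w$
by a linear character of $w$.

\subsection{Domino cells}

Let $r\geq0$ be an integer and $r<\nu<r+1$. Given $w$, we put a \emph{mark} in
the square $(i,|w(i)|)$ of an $n\times n$ grid, carrying the sign of $w(i)$.
Bipartitions $\lambda(i,j)$ are defined recursively, starting from
$\lambda(i,0)=\lambda(0,j)=\emptyset$. Write $\gamma=\lambda(i-1,j-1)$,
$\beta=\lambda(i-1,j)$ and $\beta'=\lambda(i,j-1)$.
\begin{itemize}
\item[(G1)] If $\beta\neq\beta'$, then $\lambda(i,j)=\beta\cup\beta'$.
\item[(G2)] If $\beta=\beta'=\gamma$ and $(i,j)$ is unmarked, then
$\lambda(i,j)=\gamma$.
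\item[(G3)] Otherwise, list the addable boxes $A_0,\dots,A_{h+1}$ and the
removable boxes $B_1,\dots,B_h$ of $\beta=\beta'$ by increasing content. Add to
$\beta$ the box $A_0$ if $(i,j)$ is marked $-$, the box $A_{h+1}$ if it is
marked $+$, and the box $A_g$ if $\beta/\gamma=B_g$.
\end{itemize}
The chain $\lambda(1,n)\subset\dots\subset\lambda(n,n)$ is a standard bitableau
$Q_r(w)$. It is checked in appendix A that it is the recording tableau of
domino insertion of rank $r$.

We write $w\sim_rw'$ when $Q_r(w)=Q_r(w')$. For $r\geq1$, let $\approx_r$ be
the equivalence relation generated by $\sim_{r-1}$ and $\sim_r$. The
\emph{domino cells} \cite{BGIL} are the classes of $\sim_r$ for $r<\nu<r+1$,
and those of $\approx_r$ for $\nu=r$.

For $\nu=r$, a bipartition is encoded by two sets of beads on the same lattice
(its symbol),
\begin{equation}\label{beads}
X^\pm=\{\lambda^\pm_x-x+\tfrac12\pm\tfrac r2\ :\ x\geq1\}.
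\end{equation}
Its \emph{defect} is $d(\lambda)=|X^-\setminus X^+|$. We shall use the
following theorem of Pietraho \cite{Pi1,Pi2}.
\begin{itemize}
\item[(P)] The tableaux $Q_{r-1}(w)$, for $w$ in a class of $\approx_r$, have
distinct shapes, and these are the constituents of a constructible character
for $\nu=r$. In particular the shapes have a common defect $d$, and the class
contains exactly $2^d$ such tableaux.
\end{itemize}

\subsection{Comparison of the partitions}

\begin{proposition}\label{main}
For all $n\geq1$ and $a,b>0$, the Calogero--Moser left cells of $W_n$ are the
domino cells. The cellular characters are the constructible characters.
\end{proposition}
The proof occupies sections 3 and 4. Its main consequence is the following.

\begin{proposition}
The Calogero--Moser and Kazhdan--Lusztig left cells of $W_n$ coincide for
$a=b$. They also coincide for $b/a\in\{\frac12,\frac32\}$, for $b/a>n-1$, and
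whenever Lusztig's properties P1--P15 \cite{Lu} hold.
\end{proposition}
\Proof In each case the Kazhdan--Lusztig left cells are known to be the domino
cells. See \cite{Ga,Pi1} for $a=b$, \cite{BGIL} for the ratios $\frac12$ and
$\frac32$, \cite{BI,BGIL} for $b/a>n-1$, and \cite{Pi3} under P1--P15.
\finproof

\paragraph{Remark:} Exchanging (\ref{D}) and (\ref{Dstar}) amounts to
exchanging $z$ with $p$ and $w$ with $w^{-1}$. The same statements therefore
hold for right cells, with the insertion tableau in place of the recording
tableau.

\section{Spectrum for a non-integer boundary parameter}

Throughout this section $r<\nu<r+1$.

\subsection{Absence of level crossings}

The following argument goes back to \cite{MTV,Be}.

\begin{proposition}\label{nocross}
For every $z\in\cC$, the $H_i(z)$ have simple joint spectrum on
$\bigoplus_\lambda S^\lambda$.
\end{proposition}
\Proof Let $Z$ be the centre of the rational Cherednik algebra of $W$ at $t=0$,
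graded so that coordinates have degree $1$ and momenta degree $-1$. Let $M$ be
the space of $W$-invariants in the sum of the Verma modules
$\CC[z]\otimes S^\lambda$. We use three known facts.
\begin{itemize}
\item $Z$ is finite over the tensor product of $\CC[z]^W$ with the invariant
polynomials in the momenta \cite{EG}.
\item $M$ is free over $\CC[z]^W$. Its fibre at a regular point $z$ is
$\bigoplus S^\lambda$, and the image of $Z$ on this fibre is the algebra
generated by the $H_i(z)$ \cite{BR2}.
\item ${\rm Spec}\,Z$ is smooth when $a\neq0$ and $b/a\notin\ZZ$ \cite{Go}.
\end{itemize}
A central element of negative degree kills $1\otimes S^\lambda$, hence the
whole Verma module. So $M$ is a module over $A=Z/Z\,Z_{<0}$, which is finite
over $\CC[z]^W$. The scheme ${\rm Spec}\,A$ is the attractor of a
$\CC^*$-action on a smooth variety, and is therefore smooth \cite{Dr}.

Since $M$ is Cohen--Macaulay of dimension $n$, it is locally free on each
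component of ${\rm Spec}\,A$ which meets its support. Such a component has
dimension $n$ and maps onto $\CC^n/W$. The rank of $M$ on it divides the
multiplicity of some eigenvalue at every regular $z$. Near the Jucys--Murphy
limit all multiplicities are $1$, so the rank is $1$.

Every fibre of $M$ is thus a cyclic module. For $z\in\cC$ the $H_i(z)$ are
self-adjoint, and their spectrum is simple. \finproof

\subsection{Separation of scales}

We follow the lines $\ell_w$ along the ray
\begin{equation}
z_i=\Lambda^{ni},\qquad p_j=\sigma\Lambda^j,\qquad \infty>\sigma>0,
\end{equation}
with $\Lambda$ large. The products $z_ip_j$ increase in the lexicographic order
of the squares $(i,j)$, and consecutive ones have ratio $\Lambda$. The ray is
cut into $n^2$ intervals. The interval of the square $(k,l)$ is defined by
\[
\Lambda^{-1/2}\leq\theta\leq\Lambda^{1/2},\qquad\theta=z_kp_l ,
\]
the first one being extended to $\theta=\infty$ and the last one to $\theta=0$.
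As $\Lambda\to\infty$ we have, uniformly in $\sigma$,
\begin{align}
z_iD_i\,e_w&=z_ip_{w(i)}\,e_w+e_wJ_i+o(1),\label{as1}\\
p_jD^*_j\,e_w&=p_jz_{w^{-1}(j)}\,e_w+J_je_w+o(1).\label{as2}
\end{align}

Fix $(k,l)$. The squares up to and including $(k,l)$ are called \emph{inner},
and the later ones \emph{outer}. A \emph{sector} is the span $U$ of all $e_w$
with a prescribed set of signed outer marks. Let $\eps e_w=\pm e_w$ if
$w(k)=\pm l$, and $\eps e_w=0$ otherwise. For $0\leq\theta<\infty$, consider
the compressions to $U$ of
\begin{itemize}
\item right multiplication by $J_i$, for $i<k$;
\item $J_j+\delta_{jl}\,\theta\eps$, with $J_j$ acting on the left, for the
columns $j$ without an outer mark.
\end{itemize}
A joint eigenvector of these operators, in some sector, is called a
\emph{solution} of the problem $(k,l,\theta)$. The problem $(k,l,\infty)$ is by
definition that of the preceding square at $\theta=0$. The solutions of
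$(1,1,\infty)$ are the multiples of the $e_w$.

\begin{proposition}\label{limit}
Let $\Lambda\to\infty$, with $\theta$ in the interval of $(k,l)$ and
$\theta\to\theta_0\in[0,\infty]$. Any limit $v$ of unit joint eigenvectors of
the $D_i$ is a solution of $(k,l,\theta_0)$.
\end{proposition}
\Proof By proposition \ref{simple} and duality, these vectors are also
eigenvectors of the $D_j^*$. Each operator (\ref{as1}), (\ref{as2}) is the sum
of a diagonal matrix and a convergent one. A diagonal entry converges if it
comes from an inner square, and diverges if it comes from an outer one. (For
$\theta_0=\infty$ the square $(k,l)$ counts as outer.) The difference of two
distinct divergent entries also diverges.

By the eigenvalue equation, the difference between the eigenvalue and a
diagonal entry stays bounded on the support of $v$. Hence this support either
carries a single divergent entry, or carries only convergent ones. Applied to
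all the rows, this shows that $v$ lies in a sector. In the convergent case we
project the eigenvalue equation onto this sector and pass to the limit.
\finproof

\subsection{The local problem}

\begin{proposition}\label{local}
For $\theta\in[0,\infty]$ the solutions of $(k,l,\theta)$ form $|W|$ orthogonal
lines, depending continuously on $\theta$. At $\theta=0$ they are labelled by
the outer marks and by sequences
\begin{equation}\label{stair}
\lambda(1,n)\subset\dots\subset\lambda(k-1,n)\supset\dots\supset\lambda(k-1,l)
\subset\lambda(k,l)\supset\dots\supset\lambda(k,0)=\emptyset .
\end{equation}
Consecutive terms are equal if the row or column separating them has an outer
mark, and differ by one box otherwise. From $\theta=\infty$ to $\theta=0$ the
label of a line changes by the rules (G1)--(G3) at the square $(k,l)$.
\end{proposition}
\Proof Delete the rows and columns with an outer mark, and renumber the others.
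The terms of $J_j$ involving a deleted column move an outer mark, so they
disappear in the compression.

If row $k$ is deleted, then $U=\CC W_{k-1}$ and $\eps=0$. The operators are the
left and right Jucys--Murphy elements. Their eigenlines are labelled by pairs
of bitableaux of the same shape, which is (\ref{stair}), and nothing depends on
$\theta$.

Otherwise, let $m$ be the number of remaining columns with index at most $l$.
The sector is
\[
U_m={\rm span}\{e_w:\ w\in W_k,\ |w(k)|\leq m\}.
\]
Let $c$ be the permutation with $c(k)=m$ which is increasing on $1,\dots,k-1$.
It commutes with $W_{m-1}$, and $x\otimes y\mapsto xcy$ identifies
\begin{equation}
U_m=\CC W_m\otimes_{\CC W_{m-1}}\CC W_{k-1}.
\end{equation}
For $j\leq m$, the element $J_j$ acts on $x$. For $j>m$ it commutes with $W_m$,
and
\[
c^{-1}J_jc=J_{j-1}+\tfrac12(s_{j-1,k}+\bar s_{j-1,k}).
\]
The last two terms lead out of $U_m$. The compression of $J_j$ is therefore
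$x\otimes y\mapsto x\otimes J_{j-1}y$.

Fix the eigenvalues of the right elements $J_i$, $i<k$, and of the compressed
$J_j$, $j>m$. This fixes the part of (\ref{stair}) up to
$\beta=\lambda(k-1,l)$, and leaves the module
${\rm Ind}_{W_{m-1}}^{W_m}S^\beta$. Fix next the eigenvalues of
$J_1,\dots,J_{m-1}$, that is, a bitableau of some shape $\beta'$. What remains
is the space
\[
X={\rm Hom}_{W_{m-1}}\big(S^{\beta'},{\rm Ind}_{W_{m-1}}^{W_m}S^\beta\big).
\]
It has a basis of eigenvectors of $J_m$, indexed by the bipartitions of $m$
containing $\beta$ and $\beta'$, and the eigenvalues are distinct. This gives
the labels at $\theta=0$. For $l=n$ we have $U_m=\CC W_k$, and these are again
the lines labelled by pairs of bitableaux.

If column $l$ is deleted, then $\eps=0$, and the line and its label are carried
over unchanged, in accordance with (G1) and (G2). Suppose that it is not
deleted, so that $\beta'=\lambda(k,l-1)$. The operator $\eps$ equals $1$ on
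$1\otimes S^\beta$, equals $-1$ on $t_m\otimes S^\beta$, and vanishes on their
orthogonal complement $U_{m-1}\cap{\rm Ind}\,S^\beta$. In particular it
commutes with $W_{m-1}$ and acts on $X$.

\medskip\noindent\textit{(i) The case $\beta\neq\beta'$.} Here $\eps=0$ on $X$,
and $X$ is zero or a line. This line is constant, and is labelled by
$\beta\cup\beta'$ at $\theta=0$. This is (G1).

\medskip\noindent\textit{(ii) The case $\beta=\beta'$.} We diagonalise the
reflection matrix, that is, we split $X=X_+\oplus X_-$ according to
$t_m=\pm1$. Let $\iota\in X$ be the embedding $S^\beta\to1\otimes S^\beta$,
normalised to unit length, and put $u_\pm=(\iota\pm t_m\iota)/\sqrt2\in X_\pm$.
Then
\begin{equation}
\eps=|u_+\rangle\langle u_-|+|u_-\rangle\langle u_+| .
\end{equation}
Since $1\otimes S^\beta$ generates the induced module, $\iota$ has a non-zero
component on every eigenvector of $J_m$. Thus $u_\pm$ is a cyclic vector for
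$J_m$ in $X_\pm$.

Orthonormalise the two sequences $u_\pm,J_mu_\pm,J_m^2u_\pm,\dots$, and list
the first one backwards, followed by the second. In this basis
$J_m+\theta\eps$ is tridiagonal, and for $\theta>0$ all its entries adjacent to
the diagonal are non-zero. Its spectrum is therefore simple, and the
eigenvalues keep their order as $\theta$ varies.

At $\theta=0$ the eigenvalues are the contents of $A_0,\dots,A_{h+1}$. As
$\theta\to\infty$, the lowest eigenline tends to $t_m\iota$, for which $(k,l)$
is marked $-$. The highest tends to $\iota$, for which it is marked $+$. The
others tend to the eigenlines of the compression of $J_m$ to $U_{m-1}$. By the
description of $U_{m-1}$ given above, these are labelled by
$\gamma=\beta\setminus B_g$, and their eigenvalues are the distinct contents of
$B_1,\dots,B_h$. Matching the two lists in increasing order gives (G3).
\finproof

\subsection{Identification of the cells}

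Propositions \ref{limit} and \ref{local}, with the compactness of $[0,\infty]$,
show the following. For large $\Lambda$, each $\ell_w$ is uniformly close to a
solution line of $(k,l,\theta)$ on the whole interval of $(k,l)$. The solution
lines are orthogonal, so by continuity $\ell_w$ follows a single family of
them. At the common end of two intervals, the two problems have almost the same
solution lines, and the labels agree.

The line $\ell_w$ starts at $\CC e_w$. Its final label is therefore the
boundary of the growth diagram of $w$. In particular
\begin{equation}
\big(z_i\,\rho_w(\nu,z)_i\big)_{i=1}^n\ \longrightarrow\
\mbox{the word of }Q_r(w)\qquad(\Lambda\to\infty).
\end{equation}
For large $\Lambda$, different tableaux thus give different eigenvalues. Every
bitableau occurs as a label, and by proposition \ref{nocross} there are as many
eigenvalues as bitableaux. Hence
\begin{equation}\label{generic}
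\rho_w(\nu,z)=\rho_{w'}(\nu,z)\quad\Longleftrightarrow\quad w\sim_rw' .
\end{equation}
The number of eigenvalues is constant on the connected set $\cC$, so
(\ref{generic}) holds for every $z\in\cC$.

The cellular character of $w$ is the irreducible character given by the shape
of $Q_r(w)$. For non-integer $\nu$ the constructible characters are precisely
the irreducible ones \cite{Lu}. Proposition \ref{main} is proved for
$\nu\notin\ZZ$.

\section{Spectrum for an integer boundary parameter}

We now take $\nu=r\geq1$. Letting $\nu$ tend to $r$ from both sides in
(\ref{generic}), we see that every Calogero--Moser left cell is a union of
classes of $\approx_r$. By (P), the number of these classes is
\begin{equation}\label{count}
\sum_T2^{-d(T)},
\end{equation}
where $T$ runs over the standard bitableaux with $n$ boxes, and $d(T)$ is the
defect of the shape. It remains to show that, for generic $z$, the $\pi_i$ have
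at least this many joint eigenvalues.

\subsection{The counting function}

Put $\tau_k=z_k/z_{k+1}$ and $q_k=\tau_k^2$. Let $\cO$ be the ring of
polynomials in $q_1,\dots,q_{n-1}$ with all the $1-q_i\cdots q_j$ inverted. By
the symmetry (iii), the polynomial
\[
\Xi=\det\nolimits_{\CC W}\Big(x_0-\sum_ix_i\pi_i\Big)
\]
has coefficients in $\cO$. It splits into linear factors over an algebraic
closure, and these factors correspond to the joint eigenvalues.

Let $\Phi$ be the product of the \emph{distinct} factors. Its degree is the
generic number of joint eigenvalues. Since $\cO$ is integrally closed, $\Phi$
has coefficients in $\cO$. It divides $\Xi$, and $\Xi$ divides a power of
$\Phi$. After any specialisation of the $q_k$, the roots of $\Phi$ are
therefore the joint eigenvalues of the specialised operators, with some
positive multiplicities.

At $q=0$ these roots are words $\bi=(i_1,\dots,i_n)$ with letters in
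$\frac r2+\ZZ$. We denote by $N(\bi)$ the multiplicity of $\bi$. It is positive
exactly when $\bi$ is the word of a bitableau, and
\begin{equation}
\deg\Phi=\sum_\bi N(\bi).
\end{equation}

\subsection{Analyticity constraints}

The relations below are familiar for characters of affine Hecke algebra
modules. The point is that they hold for $N$, although $N$ is not given to us
as such a character.

\begin{proposition}\label{serre}
With the undisplayed letters kept fixed:
\begin{itemize}
\item[(i)] $N(\dots ij\dots)=N(\dots ji\dots)$ if $|i-j|>1$;
\item[(ii)] $N(\dots iij\dots)-2N(\dots iji\dots)+N(\dots jii\dots)=0$ if
$|i-j|=1$;
\item[(iii)] if $\bi$ contains $m$ disjoint pairs of equal consecutive letters,
then $2^m$ divides $N(\bi)$.
\end{itemize}
\end{proposition}
\Proof \textit{Two sites.} Keep $q=q_k$ and $\tau=\tau_k$ free, and set the
other $q$'s to zero. Then $\pi_i=J_i$ for $i\neq k,k+1$, and
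$\pi_k+\pi_{k+1}=J_k+J_{k+1}$. These operators have constant eigenvalues. Put
\[
s=s_{k,k+1},\qquad e=\tfrac12(1+t_kt_{k+1}),\qquad\Delta=J_{k+1}-J_k .
\]
The idempotent $e$ commutes with $s$ and $\Delta$. From $J_{k+1}=sJ_ks+se$ we
get $s\Delta+\Delta s=2e$, so that $\Delta^2$ commutes with $s$. By (\ref{D}),
\begin{equation}\label{delta}
\delta:=\pi_{k+1}-\pi_k=\Delta+2s\,\frac{qe+\tau(1-e)}{1-q},\qquad
\delta^2=\Delta^2+\frac{4q}{(1-q)^2}.
\end{equation}
A root of $\Phi$ therefore has $\delta=\pm\sqrt{g^2+4q/(1-q)^2}$, with $g$ a
non-negative integer. At $q=0$ it becomes a word with $i_{k+1}-i_k=\pm g$.

The polynomial $g^2(1-q)^2+4q$ is a square only for $g=1$. For $g\neq1$ the two
signs are thus conjugate over $\CC(q)$, and occur in $\Phi$ with the same
multiplicity. This proves (i).

For (iii), we keep free the $m$ variables $q_k$ belonging to the pairs. The
same computation applies to each pair. The roots which specialise to $\bi$ have
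$\delta_k=\pm2\sqrt{q_k}/(1-q_k)$, and the $2^m$ choices of signs are all
conjugate.

For $g=1$ one has $\delta=\pm(1+q)/(1-q)$. Hence, in any factor of $\Phi$
defined over $\CC(q)$, the sum of the values of $\delta$ is
\begin{equation}\label{trace}
\frac{1+q}{1-q}\,\big(n_+-n_-\big),
\end{equation}
where $n_\pm$ counts the roots whose word has $i_{k+1}-i_k=\pm1$.

\medskip\noindent\textit{Three sites.} Now keep $q_k$ and $q_{k+1}$ free. The
operators $\pi_l$ with $l\notin\{k,k+1,k+2\}$, and the sum
$\pi_k+\pi_{k+1}+\pi_{k+2}$, have constant eigenvalues. Take the factor of
$\Phi$ in which the former are the undisplayed letters and the latter is
$2i+j$. It is defined over $\CC(q_k,q_{k+1})$. By the symmetry (iii) of section
1.2, it is invariant under simultaneous permutations of the three $z$'s and the
three $x$'s. Let $T_l$ be the sum of the $l$-th coordinates of its roots, and
put
\[
G_k=\tfrac12(1-q_k)(T_{k+1}-T_k),\qquad
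G_{k+1}=\tfrac12(1-q_{k+1})(T_{k+2}-T_{k+1}).
\]
For $q_{k+1}\neq1$, the operator $\frac12(1-q_k)(\pi_{k+1}-\pi_k)$ is regular
at $\tau_k=1$, where it equals $s_{k,k+1}$. So the rational function $G_k$ is
regular at $q_k=1$, and its value there is a sum of signs. This value is
therefore a constant $\kappa_k$, independent of $q_{k+1}$. The constant
$\kappa_{k+1}$ is defined in the same way. A cyclic permutation of the three
sites shows that
\begin{equation}\label{kappa}
\kappa_k=\kappa_{k+1}.
\end{equation}

We compute $\kappa_k$ at $q_{k+1}=0$, and $\kappa_{k+1}$ at $q_k=0$. By
(\ref{trace}),
\[
\kappa_l=\sum_\bi N(\bi)\,\chi(i_{l+1}-i_l)\qquad(l=k,k+1),
\]
where $\chi(\pm1)=\pm1$ and $\chi$ vanishes elsewhere. The sum runs over the
words of our factor.

Group these words by the multiset of their three displayed letters. Only
multisets $\{x,x+1,y\}$ contribute. They cannot consist of three consecutive
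letters, since the sum is $3i\pm1$. If $y$ differs by more than $1$ from both
$x$ and $x+1$, then (i) shows that the contributions to $\kappa_k$ and
$\kappa_{k+1}$ are equal. The only other multiset with the prescribed sum is
$\{i,i,j\}$. For it, (\ref{kappa}) reads
\[
N(iji)-N(jii)=N(iij)-N(iji),
\]
which is (ii). \finproof

\subsection{Identification of the cells}

Let ${\cal F}$ be the vector space with the bipartitions as a basis, and let
$f_i$ add a box of content $i$ in all possible ways. This is the tensor product
of two Fock representations of $sl(\infty)$. The vacuum $|\emptyset\rangle$
generates an irreducible integrable module $V$, whose highest weight $\omega$
is the sum of the fundamental weights at the nodes $\pm\frac r2$. For a word
$\bi$, the vector
\[
f_\bi|\emptyset\rangle=f_{i_n}\cdots f_{i_1}|\emptyset\rangle
\]
is the sum of the shapes of the bitableaux with word $\bi$.

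The module $V$ is the quotient of the free algebra on the $f_i$ by the Serre
relations and by the left ideal generated by the $f_i^{\,\omega_i+1}$
\cite{Kac}. The function $N$ respects the Serre relations, by proposition
\ref{serre}. It vanishes on words starting with $\omega_i+1$ letters $i$, since
no bitableau has such a word. There is therefore a linear form $\varphi$ on the
degree $n$ part of $V$ such that
\begin{equation}
N(\bi)=\varphi\big(f_\bi|\emptyset\rangle\big).
\end{equation}

Appendix B provides vectors $[C]\in V$, each of which is a sum of $2^d$
distinct bipartitions of defect $d$. Each satisfies
$2^m[C]=f_\bi|\emptyset\rangle$ for some word $\bi$ containing $m$ disjoint
pairs of equal consecutive letters. For this word $N(\bi)$ is positive, and it
is divisible by $2^m$ by proposition \ref{serre}(iii). Hence
\begin{equation}
\varphi([C])\geq1 .
\end{equation}

Now let $\bi$ be the word of any bitableau. By appendix B,
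$f_\bi|\emptyset\rangle=2^m[C]$ for some $m$ and $C$. There are then $2^{m+d}$
bitableaux with word $\bi$, all of defect $d$, and
\[
N(\bi)=2^m\varphi([C])\geq2^m=\sum_{T\ {\rm with\ word}\ \bi}2^{-d(T)} .
\]
Summing over $\bi$, we find that $\deg\Phi$ is at least (\ref{count}). The
Calogero--Moser left cells are therefore exactly the classes of $\approx_r$.

By continuity from $\nu<r$, the character of a cell is the sum of the shapes of
its tableaux $Q_{r-1}(w)$. By (P) it is constructible. It has $2^d$ distinct
constituents, whose tableaux share one word $\bi$, so it equals the vector
$[C]$ attached to $\bi$. Every $[C]$ arises in this way, and these vectors are
all the constructible characters \cite{Lu,LM}. This completes the proof of
proposition \ref{main}. \finproof

\appendix

\section{Survey of domino insertion}

Domino insertion of rank $r$ is described by a growth diagram of partitions
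with $2$-core $(r,r-1,\dots,1)$ \cite{vL,Lam}. The local rules are the
following.
\begin{itemize}
\item A mark $+$ adds a horizontal domino to the first row, and a mark $-$ adds
a vertical domino to the first column.
\item If $\beta\neq\beta'$, the new partition is their union in the
$2$-quotient.
\item If $\beta=\beta'$ and $\beta/\gamma$ is a horizontal (vertical) domino,
a horizontal (vertical) domino is added to the next row (column).
\item In the remaining case nothing is added.
\end{itemize}
We check that these are the rules (G1)--(G3).

The order of the contents depends only on $r$, so we may take $\nu=r+\frac12$.
The numbers $2(\lambda^\pm_x-x)+1\pm\nu$ are then the bead positions of a
partition with the above core and with $2$-quotient $\lambda$. Adding a box of
content $c$ moves a bead from $2c-1$ to $2c+1$. This adds a domino, which is
horizontal if the position $2c$ is empty and vertical if it is occupied.

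Let $h(x)$ be the number of beads at the two positions $x\pm\frac12$. As $x$
increases, $h$ goes from $2$ to $0$. Its downward steps are the addable
dominoes and its upward steps the removable ones, in order of content. Steps
between $1$ and $0$ are horizontal dominoes, and steps between $2$ and $1$ are
vertical ones.

The first step is the vertical domino in the first column, and the last is the
horizontal domino in the first row. The other steps form consecutive excursions
from the level $1$. An excursion $1\to0\to1$ pairs a removable horizontal
domino with the addable one in the next row. An excursion $1\to2\to1$ does the
same for columns. The $g$-th excursion thus pairs $B_g$ with $A_g$, which is
(G3).

\section{Monomials in the Fock space}

We recall the calculus of \cite{LM,BS} in the form needed above. In the
encoding (\ref{beads}), a site is full ($\times$), empty ($\circ$), or single,
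with one bead of colour $+$ or $-$. A bipartition of defect $d$ has $2d+r$
single sites. The operator $f_i$ moves one bead, of either colour, from
$i-\frac12$ to $i+\frac12$.

A \emph{diagram} $C$ specifies the full and empty sites of some bipartition,
and joins $2d$ of the single sites by non-crossing arcs. The other $r$ single
sites are called rays, and no arc may pass over them. Let $[C]$ be the sum of
the $2^d$ bipartitions in which the rays have colour $+$ and the two ends of
each arc have opposite colours. The vacuum is the diagram
$\cdots\times\times$, followed by $r$ rays, followed by $\circ\circ\cdots$.

\begin{proposition}
Every non-zero vector $f_\bi|\emptyset\rangle$ has the form $2^m[C]$.
Conversely, every $[C]$ is obtained from the vacuum by a product of operators
$f_i$ and $\frac12f_i^2$.
\end{proposition}
\Proof We compute $f_i[C]$ according to the state of the two sites
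$i\mp\frac12$.
\begin{itemize}
\item The pair $(\times,\circ)$ becomes a new arc.
\item The pairs $(\times,{\rm single})$ and $({\rm single},\circ)$ are
exchanged, and the single site keeps its colour.
\item Two single sites become $(\circ,\times)$ if their colours differ, and
give zero otherwise. For two rays the result is zero. If the sites are joined
by an arc, it is $2[C']$, with that arc removed. In the other cases it is
$[C']$, where the two arcs, or the arc and the ray, have been joined into one.
\item All other pairs give zero.
\end{itemize}
The first assertion follows by induction.

For the converse, suppose that two neighbouring sites of $C$ form a pair
$({\rm single},\times)$, a pair $(\circ,{\rm single})$, or an arc. Then
$[C]=f_i[C']$ for a diagram $C'$ with fewer boxes. If they form a pair
$(\circ,\times)$, then $[C]=\frac12f_i^2[C']$. If none of these patterns
occurs, the full sites come first, then the single ones, then the empty ones.
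There is no arc either, since an innermost arc would join neighbouring sites.
So $C$ is the vacuum, and we conclude by induction on the number of boxes.
\finproof

\end{document}
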